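\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Green's formula and NLS on Zoll surfaces]{Green's formula, bilinear eigenfunction estimates and the cubic Schr\"odinger equation on Zoll surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Burq, G\'erard and Tzvetkov that the cubic Schr\"odinger equation on a Zoll surface is uniformly well-posed in $H^s$ for $s>1/4$. Their sharp bilinear eigenfunction estimate is obtained, on every compact surface, from two integral identities, with no Fourier integral operator and no stationary phase. The nonlinear estimate follows with no dyadic decomposition.

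\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Burq, G\'erard et Tzvetkov sur l'\'equation de Schr\"odinger cubique dans $H^s$, $s>1/4$, pour les surfaces de Zoll. Leur estimation bilin\'eaire optimale se d\'eduit de deux identit\'es int\'egrales, sans analyse microlocale, et l'estimation non lin\'eaire en r\'esulte sans d\'ecoupage dyadique.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $(M,g)$ is a smooth closed Riemannian surface, with distance $d$ and Laplace operator $\Delta$. We are concerned with the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u=|u|^2u,\qquad u|_{t=0}=u_0 .
\end{equation}
By Br\'ezis--Gallouet \cite{BG}, each smooth datum gives rise to exactly one smooth solution on $\R\times M$. The stability of these solutions at high frequency is measured by the following notion, taken from \cite{BGT}.

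\begin{definition}
Equation \eqref{nls} is \emph{uniformly well-posed} in $H^s(M)$ if to each bounded set $\mathcal B\subset H^s(M)$ corresponds a time $T>0$ for which $u_0\mapsto u$ is uniformly continuous from $\mathcal B\cap C^\infty(M)$, with the $H^s$ distance, into $C([-T,T];H^s(M))$.
\end{definition}

The admissible values of $s$ depend on the surface. On the square torus every $s>0$ is admissible (Bourgain \cite{Bo}). Burq, G\'erard and Tzvetkov showed that every $s>1/2$ is admissible on all surfaces \cite{BGTstr}, and that no $s\in[0,1/4)$ is admissible on the round sphere \cite{BGTinst}. They then found the threshold on the sphere by proving the following result \cite[Theorem 1]{BGT}.

\begin{theorem}\label{th1}
Let $M$ be a Zoll surface, that is, a surface with periodic geodesic flow, for instance the round sphere. Then \eqref{nls} is uniformly well-posed in $H^s(M)$ for all $s>1/4$.
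\end{theorem}

The purpose of this paper is to give a simpler proof. The main difficulty lies in the next statement, \cite[Theorem 2]{BGT}, which we also prove in full. We write $\|\cdot\|$ for the norm of $L^2(M)$, and set
\[
N_\lambda(u)=\|u\|+\lambda^{-1}\|(\Delta+\lambda^2)u\|,\qquad\lambda\ge1 .
\]

\begin{theorem}\label{th2}
On any closed surface, for $\lambda,\mu\ge1$ and $u,v\in C^\infty(M)$,
\begin{equation}\label{bil}
\|uv\|\le C\min(\lambda,\mu)^{1/4}N_\lambda(u)N_\mu(v).
\end{equation}
In particular, if $\chi\in C_0^\infty(\R)$ and $\chi_\lambda=\chi(\sqrt{-\Delta}-\lambda)$, then
\[
\|\chi_\lambda f_1\,\chi_\mu f_2\|\le C\min(\lambda,\mu)^{1/4}\|f_1\|\,\|f_2\| .
\]
\end{theorem}

Let us recall how this has been proved. In \cite{BGT}, Sogge's parametrix for $\chi_\lambda$ is combined with canonical transformations and a bilinear Carleson--Sj\"olin lemma. The simplest proof we know of is the second one by the same authors \cite{BGTnote,BGTmulti}. It starts from the same parametrix, freezes the radial variables and localizes the directions of both factors. It then applies an $L^2$ theorem for oscillatory integrals to the high frequency and a stationary phase estimate to the low one. Guo, Han and Tacy \cite{GHT} treat quasimodes by semiclassical factorization and parametrices, following \cite{KTZ}; see also Jin \cite{Jin} for the passage from spectral clusters to quasimodes. The recent sharp multilinear estimates of Gan, Zhang and Zhu \cite{GZZ} again rest on Sogge's parametrix and on oscillatory integrals.

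We keep from \cite{BGTnote,BGTmulti} the principle that the two factors should be treated differently, but we work only on $M$, and regard $|v|^2$ as a weight. For $\lambda\le\mu$ our proof is the chain
\begin{equation}\label{chain}
\int_M|u|^2|v|^2\ \le\ C\lambda^{1/2}N_\lambda(u)^2\,\sup_{x\in M}\int_M\frac{|v(y)|^2\,dy}{(d(x,y)+\lambda^{-1})^{1/2}}\ \le\ C'\lambda^{1/2}N_\lambda(u)^2N_\mu(v)^2 .
\end{equation}
The first inequality comes from Green's formula, applied to two explicit approximate Green functions of a damped Helmholtz operator. The second comes from one Morawetz multiplier. No oscillatory integral has to be estimated, and directions of propagation never appear.

The passage to Theorem \ref{th1} is shortened too. In \cite{BGT} it goes through a bilinear Strichartz estimate, its transfer to Bourgain spaces, a decomposition with eight dyadic parameters, and a further use of the parametrix. We bound the space-time integral of four functions directly by an integral of four functions of time alone, to which we apply the Cauchy--Schwarz inequality. The general criterion \cite[Theorem 3]{BGT} is thus neither used nor reproved.

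\begin{remark}
Each half of \eqref{chain} has close relatives. Bounds for eigenfunctions against a measure, derived from a pointwise kernel estimate, are proved by stationary phase in \cite{BGTres} for curves and in \cite{EP,GMX} for fractal measures. For eigenfunctions, the second inequality also follows from Sogge's bound on the mass of small balls \cite{So16}; see also \cite{CT}. Our multiplier is of the kind used by Morawetz \cite{Mo} and Perthame--Vega \cite{PV}. Without damping, our Green function is the first term of Hadamard's parametrix, which Sogge used in \cite{So88}. In the nonlinear part, the idea of combining Theorem \ref{th2} with the Zoll spectrum and sums of two squares belongs to \cite{BGT}. The use of Cauchy--Schwarz follows \cite{Bo,KPV}, and a high output frequency is handled by moving the Laplacian, as in \cite{An,Ha}. What we have not seen elsewhere is the factorization \eqref{chain}, the use of a singular damping in place of stationary phase, and the resulting short route to Theorem \ref{th1}.
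\end{remark}

Besides the existence of smooth solutions and textbook facts (elliptic regularity, convexity of small balls, the Bessel function $K_0$), we quote three classical results, all of which are quoted in \cite{BGT} as well. They are the one-variable inequality \eqref{gin}, the location of the spectrum of a Zoll surface, and the divisor bound.

Section \ref{s2} reduces wellposedness to a trilinear estimate. Section \ref{s3} derives that estimate from Theorem \ref{th2} on a Zoll surface. Section \ref{s4}, which can be read independently, proves Theorem \ref{th2}. We write $\la\tau\ra=(1+\tau^2)^{1/2}$. Constants in $\lesssim$ never depend on the frequencies or on the functions being estimated.

\section{The nonlinear problem}\label{s2}
This section is standard, and is valid on any closed surface.

\subsection{Function spaces}
The Bourgain space $X^{r,b}$ is defined by the norm
\[
\|u\|_{r,b}=\|e^{-it\Delta}u(t)\|_{H^b(\R;H^r(M))}.
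\]
Its dual is $X^{-r,-b}$. For $b>1/2$ it embeds in the bounded continuous functions from $\R$ to $H^r(M)$. Fix $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$. If
\begin{equation}\label{bb}
0<b'<\tfrac12<b,\qquad \kappa:=1-b-b'>0,
\end{equation}
then, by \cite[(3.11)]{Gi}, functions of one variable satisfy
\begin{equation}\label{gin}
\Big\|\psi(t/T)\int_0^tf(t')\,dt'\Big\|_{H^b(\R)}\lesssim T^\kappa\|f\|_{H^{-b'}(\R)},\qquad 0<T\le1 .
\end{equation}
Expansion in an orthonormal basis extends this to functions with values in $H^r(M)$.

\subsection{The fixed point}
\begin{proposition}\label{fix}
Let $s>0$ and $m=\max(s,2)$. Suppose that $b,b'$ satisfy \eqref{bb} and that, for $r\in\{s,m\}$ and $u_1,u_2,u_3\in X^{m,b}$,
\begin{equation}\label{tri}
\|u_1\overline{u_2}u_3\|_{r,-b'}\lesssim\sum_{j=1}^3\|u_j\|_{r,b}\prod_{i\ne j}\|u_i\|_{s,b}.
\end{equation}
Then \eqref{nls} is uniformly well-posed in $H^s(M)$, with a Lipschitz flow map.
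\end{proposition}

\begin{proof}
For smooth $u_0$ with $\|u_0\|_{H^s}\le A$, put
\[
\Phi_{u_0}(u)=\psi(t)e^{it\Delta}u_0-i\psi(t/T)\int_0^te^{i(t-t')\Delta}(|u|^2u)(t')\,dt' .
\]
By \eqref{gin} and \eqref{tri}, for $u,v\in X^{m,b}$ and $r\in\{s,m\}$,
\begin{align}
\|\Phi_{u_0}(u)\|_{r,b}&\le C\|u_0\|_{H^r}+CT^\kappa\|u\|_{s,b}^2\|u\|_{r,b},\notag\\
\|\Phi_{u_0}(u)-\Phi_{v_0}(v)\|_{s,b}&\le C\|u_0-v_0\|_{H^s}+CT^\kappa\big(\|u\|_{s,b}^2+\|v\|_{s,b}^2\big)\|u-v\|_{s,b}.\label{diff}
\end{align}
Choose $T=T(A)\le1$ with $CT^\kappa(2CA)^2\le1/4$. The set
\[
\{u\in X^{m,b}:\ \|u\|_{r,b}\le2C\|u_0\|_{H^r}\text{ for }r=s\text{ and }r=m\}
\]
is closed in $X^{s,b}$, because balls of $X^{m,b}$ are weakly compact. The map $\Phi_{u_0}$ sends it into itself and is a contraction for the $X^{s,b}$ distance. The fixed point solves \eqref{nls} on $[-T,T]$ and is continuous with values in $H^2\subset L^\infty$. Gronwall's inequality in $L^2$ therefore shows that it is the smooth solution on $[-T,T]$. For two such fixed points, \eqref{diff} gives
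\[
\sup_{|t|\le T}\|u(t)-v(t)\|_{H^s}\lesssim\|u-v\|_{s,b}\le2C\|u_0-v_0\|_{H^s}.\qedhere
\]
\end{proof}

\section{From the bilinear estimate to the trilinear estimate}\label{s3}
Here $M$ is a Zoll surface and $s>1/4$. Taking Theorem \ref{th2} for granted, we prove \eqref{tri}, and hence Theorem \ref{th1}.

The Zoll hypothesis enters only through the following theorem \cite{CdV,Gu,We}: \emph{if the geodesic flow has period $2\pi$, there is an integer $\alpha$ such that the spectrum of $-\Delta$ lies within a bounded distance of $\{(j+\alpha/4)^2:j\in\mathbb N\}$.}

The substitution $g\to c^{-2}g$, $u\to c\,u(c^2t,x)$ preserves \eqref{nls} and multiplies the eigenvalues by $c^2$. Normalizing the period and then taking $c=4$, we may assume that
\[
L^2(M)=\bigoplus_{k\ge1}\mathcal C_k ,
\]
where $\mathcal C_k$ is a sum, possibly empty, of eigenspaces whose eigenvalues $\nu$ satisfy $|\nu-k^2|\le C$. Let $P_k$ be the orthogonal projector on $\mathcal C_k$, and let a hat denote the Fourier transform in time. Since $1+\nu\approx k^2$ and $\la\tau+\nu\ra\approx\la\tau+k^2\ra$,
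\begin{equation}\label{norm}
\|u\|_{r,b}^2\approx\sum_{k\ge1}k^{2r}\int_\R\la\tau+k^2\ra^{2b}\|P_k\widehat u(\tau)\|^2\,d\tau .
\end{equation}

\subsection{The space variable}
\begin{lemma}\label{four}
Let $r\ge0$. If $e_j\in\mathcal C_{k_j}$ for $0\le j\le3$, and $k_1\ge k_2,k_3$, then
\[
\Big|\int_Me_0e_1e_2e_3\Big|\lesssim\Big(\frac{k_1}{k_0}\Big)^r(k_2k_3)^{1/4}\prod_{j=0}^3\|e_j\| .
\]
\end{lemma}

\begin{proof}
Let $D$ be a differential operator of order $p$ and $e\in\mathcal C_k$. We have $(\Delta+k^2)De=D(\Delta+k^2)e+[\Delta,D]e$, and the commutator has order at most $p+1$. So elliptic regularity gives $N_k(De)\lesssim k^p\|e\|$.

Let $n\ge0$ be an integer and $e_0'=(1-\Delta)^{-n}e_0\in\mathcal C_{k_0}$. The integral equals $\int e_0'\,(1-\Delta)^n(e_1e_2e_3)$. By a partition of unity and Leibniz's rule, this is a finite sum of terms $\int e_0'\,D_1e_1\,D_2e_2\,D_3e_3$, with fixed operators $D_j$ of total order at most $2n$. By \eqref{bil}, each term is bounded by
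\[
\|e_0'\,D_2e_2\|\,\|D_1e_1\,D_3e_3\|\lesssim k_0^{-2n}k_1^{2n}(k_2k_3)^{1/4}\prod_j\|e_j\| .
\]
Take $n=0$ if $k_0\le k_1$, and $n=\lceil r/2\rceil$ otherwise.
\end{proof}

\subsection{Sums of two squares}
The divisor bound states that, for every $\delta>0$, a positive integer $n$ has $O(n^\delta)$ representations as a sum of two squares \cite[\S18.7]{HW}. We use it in the following form, whose first step is the counting argument of \cite[Lemma 3.2]{BGT}.

\begin{lemma}\label{count}
For each $\varepsilon>0$ there is $\theta\in(0,1)$ such that
\[
S(\varepsilon,\theta):=\sup_{\tau\in\R}\sum_{k,l\ge1}l^{-\varepsilon}\la\tau+k^2+l^2\ra^{-\theta}<\infty .
\]
\end{lemma}

\begin{proof}
At most one solution of $k^2+l^2=n$ has $l<n^{1/4}$, since this forces $\sqrt n-1<k<\sqrt n$. Applying the divisor bound to the others, we see that $\sum_{k^2+l^2=n}l^{-\delta}$ is bounded in $n$. Hence $S(\delta,1+\delta)<\infty$ for every $\delta>0$.

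Also $S(2,3/4)<\infty$. Indeed, $|\tau+k^2|\ge(k-c)^2$ with $c=\max(-\tau,0)^{1/2}$, so $\sum_k\la\tau+k^2\ra^{-3/4}$ is bounded in $\tau$.

Take $\eta=\min(\varepsilon/3,1/2)$ and $\delta=\eta/4$. Then $2\eta+(1-\eta)\delta\le\varepsilon$ and $\frac34\eta+(1-\eta)(1+\delta)=1-\eta^2/4$. By H\"older's inequality,
\[
S(\varepsilon,1-\eta^2/4)\le S(2,3/4)^\eta\,S(\delta,1+\delta)^{1-\eta}.\qedhere
\]
\end{proof}

We apply the lemma with $\varepsilon=2s-1/2$, and fix $b'=\theta/2$ and $b\in(1/2,1-b')$. Then \eqref{bb} holds.

\subsection{The time variable}
It suffices to prove \eqref{tri} when each $\widehat{u_j}$ is a finite sum of eigenfunctions with coefficients in $C_0^\infty(\R)$. Such functions are dense in $X^{m,b}$, and the triple product is continuous from this space to $L^2(\R;H^m)$ because $H^m$ is an algebra. All functions on $\R\times M$ below are of this type. For $p\in\R$, define a scalar function $[u]_p$ of time by
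\[
\widehat{[u]_p}(\tau)=\sum_{k\ge1}k^p\,\|P_k\widehat u(\tau)\| .
\]

\begin{lemma}\label{time}
For every $p\in\R$, we have $\big\|[u]_p\,[v]_{1/4}\big\|_{L^2(\R)}\lesssim\|u\|_{p,b'}\|v\|_{s,b}$.
\end{lemma}

\begin{proof}
From $\la x\ra^\theta\lesssim\la x-\omega\ra^\theta+\la\omega\ra^\theta$ and H\"older's inequality we get
\begin{equation}\label{conv}
\la x\ra^\theta\int_\R\la x-\omega\ra^{-\theta}\la\omega\ra^{-2b}d\omega\lesssim\int_\R\la\omega\ra^{-2b}d\omega<\infty .
\end{equation}
Put $\alpha_k(\tau)=k^p\la\tau+k^2\ra^{b'}\|P_k\widehat u(\tau)\|$ and $\beta_l(\tau)=l^s\la\tau+l^2\ra^b\|P_l\widehat v(\tau)\|$. Up to a constant, the Fourier transform of $[u]_p[v]_{1/4}$ at $\tau$ is
\[
\sum_{k,l}\int_\R\frac{\alpha_k(\tau-\omega)\,\beta_l(\omega)}{l^{\varepsilon/2}\la\tau-\omega+k^2\ra^{\theta/2}\la\omega+l^2\ra^b}\,d\omega .
\]
By Cauchy--Schwarz in $(k,l,\omega)$ and \eqref{conv}, its square is at most
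\[
C\,S(\varepsilon,\theta)\sum_{k,l}\int_\R\alpha_k(\tau-\omega)^2\beta_l(\omega)^2\,d\omega .
\]
Integrate in $\tau$ and use \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We test $u_1\overline{u_2}u_3$ against a fourth function $u_0$ on $\R\times M$. By Plancherel's formula in time,
\[
I:=\int_{\R\times M}\overline{u_0}u_1\overline{u_2}u_3
=c\sum_{k_0,\dots,k_3}\int_{\tau_0+\tau_2=\tau_1+\tau_3}\int_M\overline{e_0}e_1\overline{e_2}e_3,\qquad e_j=P_{k_j}\widehat{u_j}(\tau_j).
\]
The spaces $\mathcal C_k$ are stable under conjugation, so Lemma \ref{four} applies to the inner integral, with the largest of $k_1,k_2,k_3$ in the role of $k_1$. The resulting bound is a product of one factor for each index, so the four sums separate. Using Plancherel's formula backwards, we obtain
\[
|I|\lesssim\sum_{(j,i,i')}\int_\R\big|[u_0]_{-r}\,[u_j]_r\,[u_i]_{1/4}\,[u_{i'}]_{1/4}\big|\,dt ,
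\]
where $(j,i,i')$ runs over the cyclic permutations of $(1,2,3)$. By Lemma \ref{time}, each term is at most
\[
\big\|[u_0]_{-r}[u_i]_{1/4}\big\|_{L^2(\R)}\big\|[u_j]_r[u_{i'}]_{1/4}\big\|_{L^2(\R)}
\lesssim\|u_0\|_{-r,b'}\|u_j\|_{r,b'}\|u_i\|_{s,b}\|u_{i'}\|_{s,b}.
\]
Since $b'<b$, duality gives \eqref{tri}, and Proposition \ref{fix} concludes the proof.
\end{proof}

\section{Proof of the bilinear eigenfunction estimate}\label{s4}
From now on $M$ is an arbitrary closed surface. Integration by parts gives $\|\nabla u\|^2\le\lambda^2\|u\|^2+\|(\Delta+\lambda^2)u\|\,\|u\|$. Therefore, for $\lambda\ge1$ and a fixed $\varphi\in C^\infty(M)$,
\begin{equation}\label{grad}
\|\nabla u\|\le\lambda N_\lambda(u),\qquad N_\lambda(\varphi u)\lesssim N_\lambda(u).
\end{equation}

\subsection{Reduction to two weighted inequalities}
For a continuous function $W\ge0$ on $M$, set
\[
\mathcal I_\lambda(W)=\sup_{x\in M}\int_M\frac{W(y)\,dy}{(d(x,y)+\lambda^{-1})^{1/2}} .
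\]

\begin{proposition}\label{low}
For $\lambda\ge1$ and $u\in C^\infty(M)$, we have
$\int_MW|u|^2\lesssim\lambda^{1/2}\,\mathcal I_\lambda(W)\,N_\lambda(u)^2$.
\end{proposition}

\begin{proposition}\label{high}
For $\mu\ge1$ and $v\in C^\infty(M)$, we have $\mathcal I_\mu(|v|^2)\lesssim N_\mu(v)^2$.
\end{proposition}

These are proved in the next two subsections, and they imply Theorem \ref{th2}. Indeed, if $\lambda\le\mu$ then $\mathcal I_\lambda\le\mathcal I_\mu$, and the choice $W=|v|^2$ gives \eqref{chain}, hence \eqref{bil}. The statement about $\chi_\lambda$ follows because $N_\lambda(\chi_\lambda f)\lesssim\|f\|$ by the spectral theorem.

\subsection{A damped Green function}
We prove Proposition \ref{low}. Fix $R>0$ such that $6R$ is less than the injectivity radius and all balls of radius at most $3R$ are strongly convex. By \eqref{grad} and a finite partition of unity, we may assume that $u$ is supported in $B'=B(x_0,R)$. Put $B=B(x_0,3R)$ and $\ell=3R-d(x_0,\cdot)$. Choose a damping $q\in C^\infty(B)$ with
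\[
q\ge0,\qquad q=0\ \text{ on }B(x_0,2R),\qquad q=\ell^{-2}\ \text{ near }\partial B .
\]
We shall use the operator $-\Delta+V$, where
\[
\zeta=1+i\lambda,\qquad V=\zeta^2+2\zeta q,\qquad\operatorname{Im}V=2\lambda(1+q).
\]

\emph{The amplitude.} For $y\in B'$, write the area element in geodesic polar coordinates about $y$ as $\Theta_y\,r\,dr\,d\omega$. The function $\Theta_y$ is smooth and positive near $\overline B$, and $\Theta_y(y)=1$. Define on $B$
\[
A_y=\Theta_y^{-1/2}e^{-Q_y},\qquad Q_y(z)=\int_{[y,z]}q ,
\]
the integral being taken in arclength along the minimizing geodesic. Since $Q_y=0$ on $B(x_0,2R)$, the function $A_y$ is smooth in $B$. It does not depend on $\lambda$, and
\begin{equation}\label{transport}
2\partial_rA_y+\frac{\partial_r\Theta_y}{\Theta_y}A_y=-2qA_y,\qquad A_y(y)=1 .
\end{equation}
Let $z$ be close to $\partial B$. At the point of $[y,z]$ at distance $t$ from $z$, convexity and the triangle inequality give $\ell(z)\le\ell\le\ell(z)+t$. Hence
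\[
|\nabla^jQ_y(z)|\le C_j\,\ell(z)^{-2-j},\qquad Q_y(z)\ge\ell(z)^{-1}-C .
\]
So $A_y$ and $qA_y$ vanish to infinite order on $\partial B$. Extended by zero, they are bounded in $C^\infty(M)$, uniformly in $y\in B'$.

\emph{The radial factor.} Let $h(r)=K_0(\zeta r)/2\pi$ be the fundamental solution of $-\Delta+\zeta^2$ in the Euclidean plane. Thus $h''+h'/r=\zeta^2h$, and $-2\pi rh'(r)\to1$ as $r\to0$. We use the classical formula \cite[\S7.3]{Wa}
\[
e^{\xi}K_0(\xi)=\int_0^\infty e^{-t}\,t^{-1/2}(t+2\xi)^{-1/2}\,dt,\qquad\operatorname{Re}\xi>0 .
\]
Since $|t+2\xi|\ge2|\xi|$, this formula and its derivative give
\begin{equation}\label{bessel}
|h(r)|\lesssim(\lambda r)^{-1/2},\qquad|h'(r)+\zeta h(r)|\lesssim\lambda^{-1/2}r^{-3/2}.
\end{equation}

\emph{The Green function.} Set $G_y=A_y\,h(r)$, with $r=d(y,\cdot)$. Since $\Delta r=1/r+\partial_r\Theta_y/\Theta_y$, equation \eqref{transport} shows that, away from $y$,
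\[
\Delta G_y=\zeta^2G_y-2qA_yh'+h\,\Delta A_y .
\]
The flux of $-\nabla G_y$ through a small circle about $y$ tends to $1$. Hence, as distributions on $M$,
\begin{equation}\label{green}
(-\Delta+V)G_y=\delta_y+E_y,\qquad E_y=2qA_y(h'+\zeta h)-h\,\Delta A_y ,
\end{equation}
where $VG_y$ is extended by zero outside $B$. As $r\ge R$ on the support of $q$, \eqref{bessel} yields
\begin{equation}\label{size}
(1+q)|G_y|+|E_y|\lesssim(\lambda\,d(y,\cdot))^{-1/2},\qquad\|(1+q)G_y\|+\|E_y\|\lesssim\lambda^{-1/2}.
\end{equation}
The next lemma takes the place of stationary phase.

\begin{lemma}\label{gram}
For $x,y\in B'$, the integral $\Gamma(x,y)=\int_B(1+q)\,G_x\overline{G_y}$ satisfies
\[
|\Gamma(x,y)|\lesssim\lambda^{-3/2}\big(d(x,y)+\lambda^{-1}\big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{size} and Cauchy--Schwarz, $|\Gamma|\lesssim\lambda^{-1}$, which suffices when $d(x,y)\le\lambda^{-1}$. For $x\ne y$ the singularities of $G_x$ and $G_y$ are disjoint. So Green's formula $\int\overline{G_y}\,\Delta G_x=\int G_x\,\Delta\overline{G_y}$ holds in the sense of distributions. Inserting \eqref{green} and $V-\overline V=4i\lambda(1+q)$, we find
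\[
4i\lambda\,\Gamma(x,y)=\overline{G_y(x)}-G_x(y)+\int_M\big(E_x\overline{G_y}-G_x\overline{E_y}\big).
\]
By \eqref{size}, the right side is $O\big((\lambda d(x,y))^{-1/2}+\lambda^{-1}\big)=O\big((\lambda d(x,y))^{-1/2}\big)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{low}]
Define $\mathcal T:L^2(B)\to L^2(B')$ by
\[
\mathcal TF(x)=W(x)^{1/2}\int_B(1+q)^{1/2}G_x\,F .
\]
The kernel of $\mathcal T\mathcal T^*$ is $W(x)^{1/2}\Gamma(x,y)W(y)^{1/2}$. We apply Schur's test, that is, the inequality
\[
2|f(x)f(y)|\,W(x)^{1/2}W(y)^{1/2}\le|f(x)|^2W(y)+|f(y)|^2W(x).
\]
With Lemma \ref{gram}, it gives $\|\mathcal T\|_{L^2\to L^2}^2\lesssim\lambda^{-3/2}\mathcal I_\lambda(W)$.

Take $F=(-\Delta+\zeta^2)u$, so that $\|F\|\lesssim\lambda N_\lambda(u)$. Since $q=0$ on the support of $u$, testing \eqref{green} against $u$ gives
\[
W(x)^{1/2}u(x)=\mathcal TF(x)-W(x)^{1/2}\int_ME_x\,u,\qquad x\in B' .
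\]
Using \eqref{size} once more, we conclude that
\[
\int_MW|u|^2\lesssim\lambda^{1/2}\mathcal I_\lambda(W)N_\lambda(u)^2+\lambda^{-1}\|u\|^2\int_MW .
\]
Finally $\int_MW\lesssim\mathcal I_\lambda(W)$, because $M$ has finite diameter.
\end{proof}

\begin{remark}
Localizing $h$ with an ordinary cutoff would leave an error of size $\lambda^{1/2}$ in \eqref{green}. The damping puts this term into the operator, where it has a favorable sign, and leaves an error of size $\lambda^{-1/2}$. This is why absolute values suffice in Lemma \ref{gram}.
\end{remark}

\subsection{A Morawetz inequality}
\begin{proof}[Proof of Proposition \ref{high}]
We may assume that $v$ is real. Put $f=(\Delta+\mu^2)v$. For smooth real functions $a$ and $\phi$, integration by parts gives
\begin{align*}
-\int_M2f\,\nabla a\cdot\nabla v&=\int_M\Big(2\nabla^2a(\nabla v,\nabla v)-\Delta a\,(|\nabla v|^2-\mu^2v^2)\Big),\\
-\int_Mf\phi v&=\int_M\Big(\phi\,(|\nabla v|^2-\mu^2v^2)-\tfrac12v^2\Delta\phi\Big).
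\end{align*}
Adding these, with $\phi=\Delta a-w$, we obtain
\begin{equation}\label{mor}
\mu^2\int_Mwv^2+\int_M(2\nabla^2a-wg)(\nabla v,\nabla v)=\frac12\int_Mv^2\Delta\phi-\int_Mf\,(2\nabla a\cdot\nabla v+\phi v).
\end{equation}

Fix $\sigma\in C^\infty(M\times M)$ equal to $d^2$ near the diagonal and positive off it. For $x\in M$ and $0<\delta\le1$, choose
\[
\rho=(\sigma(x,\cdot)+\delta^2)^{1/2},\qquad a=\rho^{3/2},\qquad w=\rho^{-1/2}.
\]
The bounds that follow are uniform in $x$ and $\delta$. Since $|\nabla\sigma|\lesssim\rho\lesssim1$, we have $|\nabla^j\rho^\gamma|\lesssim\rho^{\gamma-j}$ for fixed $j$ and $\gamma$. Thus
\[
|\nabla a|\lesssim1,\qquad|\phi|\lesssim\delta^{-1/2},\qquad|\Delta\phi|\lesssim\rho^{-5/2}\le\delta^{-2}w .
\]
Moreover,
\[
2\nabla^2a=\frac32\,w\Big(\nabla^2\sigma-\frac{\nabla\sigma\otimes\nabla\sigma}{4\rho^2}\Big).
\]
On a ball of fixed radius about $x$ we have $|\nabla\sigma|^2=4\sigma\le4\rho^2$, and also $\nabla^2\sigma\ge\frac53g$ because $\nabla^2\sigma=2g$ at $x$. Hence $2\nabla^2a\ge wg$ on this ball. Outside it, $\nabla^2a$ and $w$ are bounded. So $2\nabla^2a-wg\ge-Cg$ on $M$, and \eqref{mor} implies
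\[
\mu^2\int_Mwv^2\le C_0\,\delta^{-2}\int_Mwv^2+C\|\nabla v\|^2+C\|f\|\big(\|\nabla v\|+\delta^{-1/2}\|v\|\big),
\]
where $C_0\ge1$ depends only on $M$.

Let $L=\sqrt{2C_0}$. If $\mu\le L$, then $\mathcal I_\mu(v^2)\le L^{1/2}\|v\|^2$ and we are done. Otherwise take $\delta=L/\mu$. The first term on the right is half of the left side, and the others are $O(\mu^2N_\mu(v)^2)$ by \eqref{grad}. Therefore $\int_Mwv^2\lesssim N_\mu(v)^2$. Since $w\gtrsim(d(x,\cdot)+\mu^{-1})^{-1/2}$, the proposition follows.
\end{proof}

This completes the proof of Theorem \ref{th2}, and with it that of Theorem \ref{th1}.

\end{document}
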